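\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\E{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cX{\mathcal{X}}
\def\ip#1{\langle #1\rangle}
\def\sm#1{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{CP from strings: all CP-conserving moduli of the $Z_3$ orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A single K\"ahler modulus conserves CP when it is real or lies on
the boundary of the fundamental domain. The corresponding problem is solved
here for all nine K\"ahler moduli of the heterotic $Z_3$ orbifold, including
the dualities that mix complex planes. There are exactly twelve families of
CP-conserving vacua, all given explicitly. The unbroken CP has order 2 in two
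families, order 4 in three and order 8 in seven, and at generic points its
order cannot be lowered. In three families it is not a reflection of the
compact space in any duality frame.
\end{abstract}

\noindent
In this paper I determine which values of the K\"ahler moduli of the $Z_3$
orbifold leave CP unbroken. Dent showed that moduli on the boundary of the
SL$(2,\Z)$ fundamental domain $\mathcal F$ cannot be the source of CP
violation, using only those dualities that act on each complex plane
separately \cite{Dent}. First I recall how CP and the full duality group act
on the lattice of momenta and windings. Then I review what is known for
several moduli, and explain why the boundary of a fundamental domain is no
longer the right criterion. Finally I state and prove a necessary and
sufficient condition, which reveals two kinds of CP-conserving vacuum with no
counterpart for a single modulus.

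\section{CP as a lattice symmetry}
In the heterotic string CP is a discrete gauge symmetry \cite{CPgauge}. On an
orbifold it may be composed with any duality, and the resulting
transformations are the automorphisms of the Narain lattice that invert the
twist \cite{BNTV}. I consider the symmetric orbifold $T^{2n}/Z_3$ with a shift
embedding and no Wilson lines. The case of interest is $n=3$, and $n=1,2$
describe subsectors. Reversing the sign of the gauge lattice inverts any
shift, so the choice of embedding plays no role.

Let $\omega=e^{2\pi i/3}$, $\delta=\omega-\bar\omega=i\sqrt3$ and
$\E=\Z[\omega]$, so that $\E/\delta\E=\FF_3$ and $\E/2\E=\FF_4$. The twist
acts as multiplication by $\omega$. The Narain lattice $L$ consists of the
vectors $x=(p,w)$ with momentum and winding numbers $p,w\in\E^n$, and its inner
product is $(x,x')=2\,{\rm Re}\,h(x,x')$, where
\be
h(x,x')=(w^\dagger p'-p^\dagger w')/\delta .
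\ee
The metric and $B$-field combine into a complex $n\times n$ matrix $T$ with
$T+T^\dagger>0$. It specifies the split into left- and right-movers: $h$ is
positive on $V_+=\{(iTw,w):w\in\mathbb C^n\}$ and negative on
$V_-=V_+^\perp$. The duality group $\Gamma={\rm U}(n,n;\E)$, traditionally
called SU$(3,3,\Z)$ for $n=3$ \cite{FFS}, consists of the $\E$-linear
isometries of $L$. In terms of $n\times n$ blocks it acts as
\be
\gamma(T)=(aT-ib)(icT+d)^{-1}.
\ee

A {\em CP transformation}\/ is an antilinear bijection $\sigma$ of $L$ with
$h(\sigma x,\sigma y)=\overline{h(x,y)}$. Bars denote complex conjugation
entry by entry. Examples, for $m\in\Z$ and $R\in{\rm GL}(n,\E)$, are
\begin{align}
\sigma_m(p,w)&=(-\bar p-m\bar w,\ \bar w), & T&\mapsto \bar T+im{\bf 1},
\label{sigm}\\
\sigma_R(p,w)&=(-(R^\dagger)^{-1}\bar p,\ R\bar w), &
T&\mapsto (R^\dagger)^{-1}\bar TR^{-1}. \label{sigR}
\end{align}
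I call $\sigma$ {\em geometric}\/ if it preserves a null $\E$-sublattice of rank
$n$. In the duality frame where this is the lattice $w=0$ of pure momenta,
$\sigma$ is an orientation-reversing map of the torus together with a shift of
the $B$-field.

\subsection{CP-conserving v.e.v.'s}
The v.e.v.\ $T$ {\em conserves CP}\/ if some CP transformation fixes it, that
is, if $\bar T=\gamma(T)$ for some $\gamma\in\Gamma$. This is the criterion
used in \cite{Dent,BNTV,NPPT,DFL}.\footnote{CP is meant in the generalised
sense: it conjugates the gauge charges, but need not conjugate every discrete
flavour charge \cite{Chen}. Other possible sources of CP violation, such as
the dilaton or charged scalar v.e.v.'s, are set aside.} The unbroken
transformation relates states of equal mass, so it acts on the light
generations whether or not heavy ones have decoupled. It makes
$Y_uY_u^\dagger$ and $Y_dY_d^\dagger$ simultaneously unitarily equivalent to
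their complex conjugates, and the Jarlskog invariant vanishes whatever the
order of $\sigma$. The only physical input in what follows is that CP and
$\Gamma$ are exact symmetries.

\section{Problems with several moduli}
For one modulus the answer is complete: the CP-conserving points of
$\mathcal F$ are its boundary and the real axis \cite{Dent,BNTV,NPPT}. With
several moduli, CP has been studied for products of two-tori \cite{NRV}, for
the Siegel modular group \cite{DFL,Siegel} and for Calabi-Yau spaces
\cite{CY}. These works identify the CP transformation and find particular
invariant loci. The closest to the present problem is that of Ding, Feruglio
and Liu \cite{DFL}, who found CP-conserving surfaces on the boundary of the
Siegel fundamental domain and left open whether the whole boundary conserves
CP.

It does not, by a standard dimension count. The fixed set of an antiholomorphic
isometry is a submanifold whose tangent space $W$ satisfies $W\cap iW=0$.
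With $d$ complex moduli, the CP-conserving set is therefore a countable union
of submanifolds of real dimension at most $d$. A wall of a fundamental domain
has dimension $2d-1$. Thus {\em for $d\geq2$ almost every point of every wall
violates CP}. This applies both to Siegel space of genus at least two and to
the matrix $T$ with $n\geq2$.

One must instead classify the CP transformations that have a fixed point.
Antilinear involutions have been classified for other lattices, for example by
Allcock, Carlson and Toledo for an $\E$-lattice of signature $(4,1)$
\cite{ACT}, from whom I take the idea of reducing modulo $\delta$.
Involutions are not enough, however. Shimura found abelian varieties that are
isomorphic to their complex conjugates but have no real structure
\cite{Shimura}, and there are multi-Higgs models which conserve CP only
through a transformation of order 4 or more \cite{CP4}. I am not aware of a
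previous classification for the duality group of the $Z_3$ orbifold, or of
earlier orbifold vacua shown to require CP of higher order on the moduli.

\section{Results from the full duality group}
Let $\cX_m^{(n)}$ be the set of $n\times n$ moduli with $T-\bar T=im{\bf 1}$,
and write $\cX_m=\cX_m^{(1)}=\{t+im/2:\ t>0\}$. Put
\be
\epsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\Pi_\pm=\frac{1\mp i\epsilon}{2},\qquad
\phi(z)=\frac{z+i(\sqrt3-1)}{i(\sqrt3+1)z-1},
\ee
and define four sets of $2\times2$ matrices, with ${\rm Re}\,z>0$ and
$y\in\mathbb C$:
\be
\begin{aligned}
\cQ&=\left\{\sm{z&y\\-\bar y&\bar z}\right\}, &\qquad
\cA&=\{z\Pi_++(2+\sqrt3)\,\bar z\,\Pi_-\},\\
\cA'&=\cA+i\sm{0&1\\1&0}, &
\cC&=\{z\Pi_++(2+\sqrt3)\,\overline{\phi(z)}\,\Pi_-\}.
\end{aligned}
\ee
A $2\times2$ block $T_2$ and a number $T_1$ can be combined into the block
diagonal matrix $T_2\oplus T_1$, or into
\be
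T_2\star T_1=\tfrac12P^{\rm T}(T_2\oplus T_1)P,\qquad
P=\sm{1&0&0\\0&1&0\\1&1&2}.
\ee

\medskip\noindent{\bf Theorem.} {\em For $n=3$, $T$ conserves CP if and only if
it is equivalent under $\Gamma$ to a member of one of the twelve families in
Table~\ref{tab}. At every point of a family outside a subset of measure zero:
\begin{enumerate}
\item[(a)] all unbroken CP transformations have the order shown;
\item[(b)] the point is not equivalent to any member of another family;
\item[(c)] there is an unbroken geometric CP transformation if and only if the
family does not involve $\cC$.
\end{enumerate}
The same holds for $n=2$ with the five families $\cX_0^{(2)}$, $\cX_1^{(2)}$,
$\cQ$, $\cA$, $\cC$, of orders $2,2,4,8,8$, and for $n=1$ with $\cX_0$,
$\cX_1$.}

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
Family & Real dimension & Order & $\nu$ & $m$ & $\kappa$\\ \hline
$\cX_0^{(3)},\ \cX_1^{(3)}$ & 9 & 2 & 0 & 0, 1 & \\
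$\cQ\oplus\cX_0,\ \cQ\oplus\cX_1$ & 5 & 4 & 0 & 0, 1 & \\
$\cQ\star\cX_0$ & 5 & 4 & 2 & 0 & \\
$\cA\oplus\cX_0,\ \cA\oplus\cX_1$ & 3 & 8 & 0 & 0, 1 & 0\\
$\cA\star\cX_0,\ \cA'\star\cX_1$ & 3 & 8 & 2 & 0, 1 & 0\\
$\cC\oplus\cX_0,\ \cC\oplus\cX_1$ & 3 & 8 & 0 & 0, 1 & 1\\
$\cC\star\cX_1$ & 3 & 8 & 2 & 1 & 1\\ \hline
\end{tabular}
\caption{The CP-conserving families in the 18-dimensional moduli space of
$T^6/Z_3$.\label{tab}}
\end{table}

\noindent
For $n=1$ this is the known result, since the line $\cX_1$ folds onto the
boundary of $\mathcal F$.

The last three columns are invariants of $\sigma$ under conjugation by
$\Gamma$. Throughout the proof $g=\sigma^2$, $F$ is the sublattice fixed by
$g$, and $K$ is its orthogonal complement in $L$. Then $\nu$ is defined by
$[L:K\oplus F]=4^\nu$. The label $m$ is 0 if $2^{-\nu/2}h(x,x)$ is even for
every $\sigma$-fixed $x\in L$, and 1 otherwise. For order 8, $\kappa$ is 0 if
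$\sigma$ acts on $K/\delta K$ as a polynomial in $g$, and 1 otherwise.
Multiplying $\sigma|_F$ by a unit of $\E$ does not change $m$. Indeed
$\omega\sigma$ is conjugate to $\sigma$ by a scalar, and $x\mapsto\delta x$
sends the fixed vectors of $\pm\sigma$ to those of $\mp\sigma$, tripling their
norms.

I first show that each family is the fixed set of a transformation with the
stated labels. Then I show that no other labels are needed, and that the order
and labels determine $\sigma$ up to sign and conjugation.

\subsection{The twelve transformations}\label{exist}
The fixed set of $\sigma_m$ is $\cX_m^{(n)}$. The vectors fixed by $\sigma_0$
have $p\in\delta\Z^n$, $w\in\Z^n$ and even norm, while $\sigma_1$ fixes the
vector $(\omega,1)$ of norm 1 in each plane. So the label of $\sigma_m$ is $m$
for $m=0,1$.

Now take $n=2$. Let $\sigma_\cQ$ be (\ref{sigR}) with $R=\epsilon$. Its square
is $-1$ and its fixed set is $\cQ$.

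Let $\sigma_\cA$ be (\ref{sigR}) with $R=\omega-\bar\omega\epsilon$. Writing
$\rho=-\delta\epsilon=\sqrt3(\Pi_+-\Pi_-)$, we have
\be
R\bar R=\epsilon,\qquad R^\dagger R=2+\rho,\qquad \rho^2=3,\qquad
\bar\rho=-\rho .
\ee
Thus $\sigma_\cA^2$ acts as $\epsilon$ on both $p$ and $w$, and a fixed $T$
commutes with $\epsilon$. The remaining condition $(2+\rho)T=\bar T$ gives
$\cA$. Conjugating by the shift that takes $\cA$ to $\cA'$ gives
\be
\sigma_{\cA'}(p,w)=(-(R^\dagger)^{-1}(\bar p+B_0\bar w),\ R\bar w),\qquad
B_0=\sm{0&1\\1&0}+R^\dagger\sm{0&1\\1&0}R=\sm{1&1\\1&-1}.
\ee

The duality
\be
\gamma_0(p,w)=(p+(1-\rho)w,\ (1+\rho)p-w)
\ee
has square $-1$, and it commutes with $\sigma_\cA$ because
$(2+\rho)(1-\rho)=-(1+\rho)$. Hence $\sigma_\cC=\sigma_\cA\gamma_0$ has square
$-\epsilon$, and its fixed points have the form $z\Pi_++z'\Pi_-$. On such
matrices $\sigma_\cC$ is an involution exchanging the two components. Since
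$\gamma_0$ sends $z$ to $\phi(z)$, the only condition is
$z'=(2+\sqrt3)\overline{\phi(z)}$, which gives $\cC$.

Modulo $\delta$, $\sigma_\cA$ acts as $1-\epsilon$ on both $p$ and $w$, so
$\kappa=0$ for $\cA$ and $\cA'$. The reduction of $\sigma_\cC$ mixes $p$ with
$w$, so $\kappa=1$ for $\cC$.

For $n=3$, the direct sums of these maps with $\sigma_m$ have $\nu=0$. Their
fixed points are block diagonal, because $V_+$ must be stable under $g$. This
gives the families with $\oplus$.

For the families with $\star$, take $2(P^{\rm T})^{-1}p$ and $Pw$ as new
coordinates. The modulus becomes $T_2\oplus T_1$, the form becomes $h/2$, and
the lattice becomes
\be\label{star}
\{(p,w)\in\E^6:\ p_1\equiv p_2\equiv p_3,\ \ w_1+w_2\equiv w_3\pmod 2\}.
\ee
Each of the four $n=2$ maps preserves the condition $p_1\equiv p_2$, and acts
on $(\xi,\eta)=(p_1,w_1+w_2)\in\FF_4^2$ as
\be\label{mod2}
(\xi,\eta)\mapsto(\bar\xi+m\bar\eta,\ \bar\eta),
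\ee
with $m=0$ for $\cQ,\cA$ and $m=1$ for $\cA',\cC$. To check this, note that
$\epsilon$, $R$ and $R^\dagger$ act as 1 on $\xi$ and $\eta$, and that
$B_0\equiv1\pm\rho\equiv\sm{1&1\\1&1}$ modulo 2. Since (\ref{mod2}) is also the
action of $\sigma_m$ on $(p_3,w_3)$, the four combinations in the table
preserve (\ref{star}). Here $F$ is the $n=1$ lattice with its form doubled, so
$\nu=2$ and the label is $m$. The lattice $K$ has 2-power index in $\E^4$, so
$\kappa$ is unchanged.

\subsection{The possible orders}\label{orders}
By a lattice I mean a free $\E$-module $\Lambda$ with a nondegenerate Hermitian
form $h$ taking values in $\delta^{-1}\E$. Real values of $h$ are then
integers. Let $\Lambda^\#=\{x:h(x,\Lambda)\subset\delta^{-1}\E\}$ and
$D_\Lambda=\Lambda^\#/\Lambda$, so that $|D_\Lambda|=|\det(\delta h)|^2$. The
Narain lattice is self-dual, $D_L=0$. Three facts will be used repeatedly.

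\smallskip\noindent{\em Reduction.} If $|D_\Lambda|$ is prime to 3, then
$\delta h$ induces a nondegenerate alternating form on the $\FF_3$-space
$\Lambda/\delta\Lambda$. An antilinear isometry acts linearly on this space
and reverses the sign of the form. This holds because $\bar\delta=-\delta$
and conjugation is trivial on $\FF_3$.

\smallskip\noindent{\em Descent.} Let $\tau$ be an antilinear involution of
$\Lambda$, not necessarily an isometry, with fixed subgroup $M$. Then
$\E M\supset\delta\Lambda$, and $\E M/\delta\Lambda$ is the $+1$ eigenspace of
$\tau$. Indeed $\delta x=(\omega x+\bar\omega\tau x)-\bar\omega(x+\tau x)$, and
$\tau x\equiv x$ implies $x\equiv-(x+\tau x)$ modulo $\delta$. A $\Z$-basis of
$M$ is an $\E$-basis of $\E M$.

\smallskip\noindent{\em Gluing} \cite{Nikulin}. Since $L$ is self-dual,
orthogonal projection identifies $L/(K\oplus F)$ with both $D_K$ and $D_F$.
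The resulting isomorphism $D_K\to D_F$ reverses the sign of $h$ modulo
$\delta^{-1}\E$ and determines $L$. Isometries of $K$ and $F$ extend to $L$
exactly when they agree under it. In particular $g$ acts trivially on $D_K$.

\smallskip
Suppose $\sigma$ fixes $T$. It preserves $L$ and the positive form
$h|_{V_+}-h|_{V_-}$, so it has finite order. Replacing it by an odd power, we
may assume the order is a power of 2. On each of $V_\pm$ it is antiunitary,
so the non-real eigenvalues of $g$ come in conjugate pairs and $-1$ has even
multiplicity. As $n\leq3$, each of $V_\pm$ carries at most one pair of
eigenvalues different from 1.

The characteristic polynomial of $g$ has coefficients in
$\E\cap\mathbb R=\Z$, so its irreducible factors are among $x-1$, $x+1$, $x^2+1$
and $x^4+1$. The corresponding kernels are $\sigma$-stable and mutually
orthogonal. Their sum has 2-power index in $L$, so reduction applies to each.
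This excludes two cases.

The factor $x^4+1$ could occur only once, and over $\FF_3$ it equals
$(x^2+x-1)(x^2-x-1)$. The kernel of either quadratic factor would be a
$\sigma$-stable plane on which $(\det\sigma)^2=\det g=-1$. This is impossible
in $\FF_3$.

If $\ker(g+1)$ had rank 2, then $\sigma$ would have characteristic polynomial
$x^2+1$ on its reduction, and hence determinant $+1$. But a map reversing an
alternating form on a plane has determinant $-1$.

A third case can be replaced by an involution. Suppose $K$ has rank 2, so that
it lies in $V_+$ or $V_-$ and $g^2=-1$ on it. The ring
$\E[g]\simeq\Z[e^{\pi i/6}]$ is a principal ideal domain, so $K=\E[g]e$ for some
$e$. The map $\iota(ae)=a^\dagger e$, where $a^\dagger$ is the adjoint of
$a\in\E[g]$, is an antilinear isometric involution. Now $D_K$ is a quotient of
$K^\#/(g-1)K^\#\simeq\FF_4$, so some $\omega^k\iota$ agrees with $\sigma$ on
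$D_K$. Then $\omega^k\iota\oplus\sigma|_F$ is a CP transformation of order 2
fixing $T$.

We are left with $g=1$, or with $K$ of signature $(2,2)$ on which $g=-1$ or
$g^2=-1$.

\subsection{Order two}\label{two}
Let $\sigma$ be an antilinear isometric involution of any self-dual lattice $L$
of signature $(n,n)$, with fixed subgroup $M$. Its two eigenspaces modulo
$\delta$ are isotropic, so both have dimension $n$. Hence $[L:\E M]=3^n$ and
$|\det h|_M|=3^n3^{-n}=1$. An indefinite unimodular integral form represents
zero \cite{Serre}, so $L$ contains a $\sigma$-stable null line. After
multiplying its primitive generator $e$ by a power of $\omega$, we have
$\sigma e=\pm e$.

Suppose $\sigma e=-e$. Choose $f_0$ with $h(f_0,e)=1/\delta$ and put
$f=-\omega f_0-\bar\omega\sigma f_0$. Then $\sigma f=f$ and $h(f,e)=1/\delta$.
With $s=h(f,f)$, the vector $f'=f-s\omega e$ is null and $\sigma f'=f'-se$. So
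the vectors $pe+wf'$ form a copy of the $n=1$ lattice on which
$\sigma=\sigma_s$. If instead $\sigma e=e$, apply this construction to
$-\sigma$. The line through $(p,w)=(-s,2)$ then contains a primitive null
vector negated by $\sigma$, and we are back in the first case.

The plane just found is self-dual, so it splits off. By induction
$\sigma(p,w)=(-\bar p-S\bar w,\bar w)$ with $S$ diagonal and integral.
Conjugation by $p\mapsto p+Bw$, with $B$ Hermitian over $\E$, subtracts
$B+\bar B$ from $S$. This can be any symmetric integer matrix with even
diagonal. So only the function $w\mapsto w^{\rm T}Sw$ on $\FF_2^n$ matters. It
is linear, and GL$(n,\Z)$ permutes the nonzero linear functions transitively.
Thus $\sigma$ is conjugate to $\sigma_0$ or $\sigma_1$.

\subsection{Gluing in the higher orders}\label{glue}
In the two remaining cases $g-1$ divides 2 on $K$, so
$D_K\simeq D_F\simeq\FF_4^\nu$. For $n=2$ we have $F=0$ and $\nu=0$. For $n=3$,
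$F$ has signature $(1,1)$, so $\nu\leq2$ and $\det(\delta h|_F)=+2^\nu$. A
nondegenerate alternating form over $\FF_3$ has determinant 1, so $\nu$ is 0 or
2. In either case $F$ is self-dual for the form $2^{-\nu/2}h$, and by
Section~\ref{two} the pair $(F,\sigma)$ is determined by $\nu$ and $m$.

If $\nu=0$ there is nothing to glue. If $\nu=2$, the $\sigma$-fixed classes form
a plane $D^\sigma$ over $\FF_2$ which spans $D$, and $2h$ induces a
nondegenerate symmetric form on it. Call $D$ {\em even}\/ if $2h(x,x)$ is even
on $D^\sigma$, and {\em odd}\/ otherwise. A fixed class $x$ has the fixed
representative $-\omega x-\bar\omega\sigma x$, and $F^\#=\frac12F$, so $D$ is
even exactly when $m=0$.

Two gluings compatible with $\sigma$ differ by an isometry of $D_K^\sigma$. In
the even case these isometries form SL$(2,\FF_2)$. In the odd case the only
nontrivial one exchanges the two classes of odd norm. It remains to classify
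$(K,\sigma)$ and to show that all these isometries lift to automorphisms of
$(K,\sigma)$, which makes the gluing unique.

\subsection{Order four}
Here $K$ is a module over the ring of quaternions $\cO=\E+\E\sigma$, with
$\sigma^2=-1$. Every quaternion lies within squared distance
$\frac13+\frac13<1$ of $\cO$. So $\cO$ is Euclidean, and $K$ is free of rank 2.
Define a quaternionic Hermitian form $H$ by $(ax,y)={\rm tr}\,(aH(x,y))$ for
$a\in\cO$, where ${\rm tr}\,a=a+\bar a$. It takes values in $\delta^{-1}\cO$.

An indefinite rational quadratic form in at least five variables represents
zero \cite{Serre}, so $K$ has a basis $e,f$ with $H(e,e)=0$. Write
$H(e,f)=\delta^{-1}a$. Then $|D_K|=|a|^8$, so $|a|^2=1$ for $\nu=0$ and
$|a|^2=2$ for $\nu=2$. An element of norm 2 is $a_1+a_2\sigma$ with $a_1,a_2$
units of $\E$. Multiplying by units on both sides turns it into $1\pm\sigma$,
and $\sigma(1-\sigma)=1+\sigma$. So we may rescale $e$ and $f$ to make $a=1$ or
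$a=1+\sigma$. Replacing $f$ by $f+k\omega e$ adds the integer $k$ to $H(f,f)$,
which can therefore be set to zero. Thus $(K,\sigma)$ is unique for each $\nu$.

For $\nu=2$ we may then use the model (\ref{star}) with $\sigma_\cQ$. There
$K=\{p\equiv0,\ w_1+w_2\equiv0\}\subset\E^4$ and $K^\#=\{p_1\equiv p_2\}$, and
$(\xi,\eta)$ are coordinates on $D_K$. The fixed classes have real
representatives, which are null, so $m=0$. The isometries $p\mapsto p+B_0w$
and $w\mapsto w+\frac12B_0p$ preserve $K$, and they commute with $\sigma_\cQ$
since $\epsilon B_0=-B_0\epsilon$. They induce $\xi\mapsto\xi+\eta$ and
$\eta\mapsto\eta+\xi$, which generate SL$(2,\FF_2)$. For $n=3$ this leaves the
three classes of order 4 in the table.

\subsection{Order eight}
Now $g^2=-1$ on $K$. The element $u=\omega-\bar\omega g$ satisfies
$u\,(\sigma u\sigma^{-1})=g$, so it is a unit and $\tau=u^{-1}\sigma$ is an
antilinear involution of $K$. Its fixed subgroup $N$ is free of rank 2 over
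$\Z[g]$, which I identify with $\Z[i]$. The $-1$ eigenspace of $\tau$ modulo
$\delta$ is a vector space over $\FF_3[g]=\FF_9$, of dimension $j\leq2$.
Replacing $\sigma$ by $-\sigma$ preserves its fixed set and sends $j$ to $2-j$,
so we may assume $j\leq1$. The only involutions in $\FF_9$ are $\pm1$, so
$j=\kappa$. By descent, $[K:\E N]=9^\kappa$.

For $x,y\in N$ we have $(x,y)=(ux,uy)=(x,(2-\delta g)y)$. Replacing $y$ by $gy$
gives $(x,\delta y)=-(x,gy)$. In terms of the $\Z[i]$-Hermitian form
$\ip{x,y}=\frac12[(x,y)-i(x,gy)]$ on $N$, this reads
\be\label{hN}
h(x,y)={\rm Re}\ip{x,y}-\tfrac13\delta\,{\rm Im}\ip{x,y}.
\ee
The norms $\ip{x,x}=h(x,x)$ are integers. So is
$(x,\omega y)=-{\rm Re}\,[(1+i)\ip{x,y}]$, and applying this to $y$ and $gy$
gives $(1+i)\ip{x,y}\in\Z[i]$.

By (\ref{hN}), the Gram matrix of $h$ on the pair $x,gx$ is $\ip{x,x}$ times a
positive matrix of determinant $\frac23$. Using an orthogonal basis of
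$N\otimes\Q$, we see that $N$ is indefinite, say of determinant $-\Delta$, and
that $\det h|_{\E N}=\frac49\Delta^2$. Comparing with $\det h|_K=2^\nu/9$ gives
\be
\Delta=3^\kappa\,2^{\nu/2-1}.
\ee

{\em The form on $N$ determines $(K,\sigma)$.} It determines $h$ by
(\ref{hN}), and it determines $\sigma=u\tau$. If $\kappa=0$ then $K=\E N$. If
$\kappa=1$, descent for $\tau$ and $-\tau$ gives $K=\E N+\delta^{-1}N'$, where
$N'=N\cap\delta K$ strictly contains $3N$. For $x\in N$ and $y\in N'$ we have
$h(x,y)\in\E$. Applying (\ref{hN}) to $y$ and $gy$ then gives
$2\ip{x,y}\in3\Z[i]$. Since 3 divides $\Delta$ exactly once, the radical of the
form on $N/3N$ is a line over $\FF_9$, and $N'/3N$ must be this line. This
proves the claim, and shows that every isometry of $N$ extends to
$(K,\sigma)$.

Write the Gram matrix of $N$ as $\sm{a&b\\ \bar b&c}$, with $|b|^2-ac=\Delta$.
There is a null vector exactly when $\Delta$ is a sum of two rational squares,
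that is, when $\kappa=0$. In that case take $a=0$. Up to a unit,
$b=\beta\equiv(1+i)/2$ for $\nu=0$ and $b=1$ for $\nu=2$. A change of basis adds
$2\,{\rm Re}(\lambda b)$ to $c$, for any $\lambda\in\Z[i]$. This reduces $c$ to 0
in the first case and to 0 or 1 in the second.

For $\kappa=1$, choose a basis with $|a|$ minimal and $|b|^2\leq a^2/2$. Since
$|c|\geq|a|$ and $\Delta>0$, we have $ac<0$. Then $a^2\leq\Delta\leq3$, so
$a=\pm1$. It follows that $|b|^2=\frac12$, $c=-a$ for $\Delta=\frac32$, and
$b=0$, $c=-3a$ for $\Delta=3$. In both cases we may take $a=1$: in the first by
exchanging the basis vectors, and in the second because ${\rm diag}(-1,3)$
gives norm 1 to $(1+i,1)$. So there are five possibilities:
\be
\begin{array}{c|cc}
 & \kappa=0 & \kappa=1\\ \hline
\nu=0 & \sm{0&\beta\\ \bar\beta&0} & \sm{1&\beta\\ \bar\beta&-1}
\rule{0pt}{4ex}\\[1.5ex]
\nu=2 & \sm{0&1\\1&0},\ \sm{1&0\\0&-1} & \sm{1&0\\0&-3}
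\end{array}
\ee

For $\nu=2$, comparing indices gives $K^\#=(1+g)^{-1}K$. The index of $\E N$ in
$K$ is odd, and $u\equiv1$ modulo $1+g$. So $x\mapsto(1+g)^{-1}x$ identifies
$N/(1+i)N$ with $D_K^\sigma$, and $\ip{x,x}$ with the norm given by $2h$. The
first form in the bottom row has $m=0$. Its isometries
$(x_1,x_2)\mapsto(x_2,x_1)$ and $(x_1,x_2)\mapsto(x_1+ix_2,x_2)$ generate
SL$(2,\FF_2)$. The other two forms have $m=1$. They give norm 1 to $(1+i,1)$
and to $(2,1)$ respectively. A vector of norm 1 splits off orthogonally, so it
is the image of $(1,0)$ under an isometry, and this isometry exchanges the two
odd classes.

For $n=3$ there are therefore $2\times2$ classes with $\nu=0$ and three with
$\nu=2$, as in the table. For $n=2$ only the classes of $K$ with $\nu=0$ occur,
both here and in order four. This proves that the lists are complete.

\subsection{Generic points}
Each family is a connected real analytic manifold, and there are countably
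many CP transformations. So, outside a set of measure zero, any $\sigma'$ that
fixes a point of the family of $\sigma$ fixes the whole family. The same is
then true of $c=\sigma'\sigma^{-1}\in\Gamma$.

Nearby points of the family are the graphs of small linear maps
$X:V_+\to V_-$ commuting with $\sigma$. Hence $c$ commutes with these maps and
with their complex span, which consists of all $X$ commuting with $g$. Every
eigenspace of $g$ meets both $V_+$ and $V_-$. Taking $X$ of rank one, we find
that $c$ is a scalar on each eigenspace.

Thus $c$ acts on $F$ as a unit of $\E$, and likewise on $K$ if the order is 4.
If the order is 8, $c|_K$ is a root of unity in the field $\Q(\omega)[g]$, and
so equals $\omega^kg^l$ for some $k,l$. In all cases $\sigma'^2=g^{\pm1}$, and
$\sigma'$ has the same order and labels as $\sigma$. This proves (a) and (b).

The transformations of Section~\ref{exist} that do not involve $\cC$ preserve
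the lattice $w=0$, so they are geometric. Conversely, a $\sigma$-stable null
subspace of $L\otimes\Q$ of dimension $n$ is stable under $g$. It therefore
splits between $K$ and $F$, and $F$ contributes at most $n-2$ dimensions. For
order 8 its part in $K\otimes\Q$ is stable under $\tau$, so by descent $N$ has a
nonzero null vector. This forces $\kappa=0$, which proves (c) and completes the
proof of the theorem.

\subsection{Consequences for model building}
The theorem rules out moduli as the source of CP violation in cases that
cannot be recognised plane by plane. Nor is it enough to check whether the
imaginary parts of $T$ can be made 0 or $\frac12$ by a duality: ten of the
twelve families are generically inequivalent to both $\cX_0^{(3)}$ and
$\cX_1^{(3)}$.

In these ten families the higher order of CP is visible on massless fields.
The fluctuations of $T$ transform as linear maps $V_+\to V_-$, on which $g$ has
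an eigenvalue $-1$ or $i$, so CP acts on them with order exactly 4 or 8. Gauge
transformations and the flavour symmetries that come from translations act
trivially on $T$ and cannot lower this order. A symmetry of the type imposed
by hand in \cite{CP4} thus follows from duality. The three families involving
$\cC$ show in addition that CP can survive when the background has no
reflection symmetry in any frame.

The families also matter for moduli stabilization. On each of them the
gradient of a potential invariant under CP and $\Gamma$ is fixed by $\sigma$,
and is therefore tangent to the family. A stationary point in the 9, 5 or 3
variables of Table~\ref{tab} is thus stationary in all 18 directions, and it
conserves CP.

The result extends directly to the $Z_6$-I orbifold on $T^4\times T^2$. The
square of its twist is $\omega$ and the cube is ${\rm diag}(-1,-1,1)$, so CP
transformations are block diagonal and there are $5\times2=10$ families. If
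further data break $\Gamma$ to a subgroup, the table still gives a necessary
condition for one of the remaining transformations to be unbroken. I have not
treated the $Z_4$ orbifold or continuous Wilson lines. Finally, outside the
twelve families CP is broken as an exact symmetry, but the size of the CKM
phase, which may still vanish accidentally, depends on the model.

\end{document}
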